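\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{On commuting offenders and Oliver's $p$-group conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For a finite $p$-group $S$ of odd order, Green, H\'ethelyi and Lilienthal
proved that the Thompson subgroup $J(S)$ lies in the Oliver subgroup $\X(S)$
whenever $S/\X(S)$ has class at most two. We derive their theorem from a
comparison of the lengths of two orbits. The comparison shows that commuting
minimal offenders $E$, $F$ on a module $V$ satisfy $[V,E,F]=0$.
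\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
\noindent
To attach a classifying space to a saturated fusion system one needs a centric
linking system. Oliver~\cite{Oliver} found a statement about finite $p$-groups
which would guarantee, at odd primes, that this linking system exists and is
unique. Chermak~\cite{Chermak:Localities} has since established existence and
uniqueness by other means, but as far as we know the statement about $p$-groups
is still undecided.
\medskip

\paragraph{\textbf{Oliver's Conjecture}} (\cite[Conjecture~3.9]{Oliver})
\quad
If $p$ is odd, then every finite $p$-group $S$ satisfies
\[
J(S) \leq \X(S) \, .
\]
Here $J(S)$ is generated by the elementary abelian subgroups of largest order
in~$S$. The definition of $\X(S)$ is recalled in~\S\ref{sect:modules}.
\medskip

\noindent
The purpose of this note is to give a simpler proof of the following result of
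Green, H\'ethelyi and Lilienthal.

\begin{theorem}[{\cite[Theorem~1.1]{GHL}}]
\label{thm:class2}
Let $p$ be an odd prime, and let $S$ be a finite $p$-group such that the
nilpotence class of $S/\X(S)$ is at most two. Then $J(S) \leq \X(S)$.
\end{theorem}

\noindent
As in~\cite{GHL}, the first step is to pass to a module for $S/\X(S)$. All
groups and modules will be finite. For a group $H$ acting on a module~$V$ we
write $V^H$ for the subspace of fixed points, and $[V,H]$ for the span of the
vectors $(h-1)v$. Commutators are left-normed, and $[V,H;r]$ means
$[V,H,\ldots,H]$ with $r$ copies of~$H$.

\begin{defn}
Let $V$ be an $\f G$-module, not necessarily faithful. An \emph{offender} is an
elementary abelian $p$-subgroup $1 \neq E \leq G$ with
$\abs{E}\abs{V^E} \geq \abs{V}$. It is \emph{minimal} if none of its proper
subgroups is an offender. A subgroup $H \leq G$ acts \emph{quadratically} if
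$[V,H,H]=0$, and an element $g$ does so if $(g-1)^2V=0$.
\end{defn}

\noindent
We need just one fact about offenders. Its proof uses only the
orbit--stabilizer theorem.

\begin{theorem}
\label{thm:commuting}
Let $V$ be an $\f G$-module, and let $E,F \leq G$ be minimal offenders,
possibly equal. If $[E,F]=1$, then $[V,E,F]=0$.
\end{theorem}

\noindent
So the minimal offenders inside an abelian normal subgroup generate a normal
subgroup which acts quadratically. In class two every offender lies in an
abelian normal subgroup, and Theorem~\ref{thm:class2} follows from the
maximality of~$\X(S)$.

\begin{rk}
The original proof first obtains a quadratic element by iterating a replacement
lemma \cite[\S3]{GHL}. It then obtains a central quadratic element by a
calculation with non-commuting nilpotent operators \cite[Lemma~4.1]{GHL}. In
the proof below, one count does the work of both stages.

The closest earlier argument is due to Green, H\'ethelyi and Mazza
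\cite[\S4]{GHM:II}. They show that an offender in an abelian normal subgroup
forces a central quadratic element, which again implies
Theorem~\ref{thm:class2}. Our Corollary~\ref{coroll:normal} is in substance
their result, and the idea of making a normal closure act quadratically is
theirs too. Their proof combines Timmesfeld's replacement
theorem~\cite{Timmesfeld}, the Chermak--Delgado measuring
argument~\cite{ChermakDelgado}, a reduction to trivially intersecting
conjugates, and the case of equality in an inequality of Meierfrankenfeld and
Stellmacher \cite[Lemma~2.6]{MS}. None of these is needed here.

Oliver's conjecture is also known for quotients of larger class: see
\cite{GHM:II} and Lynd~\cite{Lynd}. Duan and An~\cite{DuanAn} have recently
reached class $p+2$, using the weakly closed quadratic offenders
of~\cite{GHM:strong} and a generalization of \cite[Lemma~4.1]{GHL}. We prove no
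new cases of the conjecture.
\end{rk}

\paragraph{\emph{Structure of the paper}}
The passage to modules occupies~\S\ref{sect:modules}.
Theorem~\ref{thm:commuting} is proved in~\S\ref{sect:commuting}, and
Theorem~\ref{thm:class2} in~\S\ref{sect:class2}. The
closing~\S\ref{sect:complements}, on which nothing else depends, contains short
proofs of the other two theorems announced in the introduction of~\cite{GHL}.

\section{The passage to modules}
\label{sect:modules}
\noindent
The two lemmas in this section come from \cite[\S3]{Oliver} and
\cite[\S2]{GHL}. Proofs are included so that the argument is self-contained.
Throughout the section $p$ is odd and $S$ is a $p$-group.

\begin{defn}[{\cite[Definition~3.1]{Oliver}}]
A \emph{$Q$-series} in $S$ is a chain $1 = Q_0 \leq \cdots \leq Q_n$ of normal
subgroups of $S$ with
\[
[\Omega_1(C_S(Q_{i-1})),Q_i;p-1] = 1 \qquad (1 \leq i \leq n) \, .
\]
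The \emph{Oliver subgroup} $\X(S)$ is the largest subgroup which is the last
term of a $Q$-series.
\end{defn}

\noindent
Put $X = \X(S)$, $G = S/X$ and $V = \Omega_1(Z(X))$. Conjugation makes $V$ an
$\f G$-module.

\begin{lemma}
\label{lemma:noQuadratic}
If $1 \neq N \trianglelefteq G$, then $[V,N;p-1] \neq 0$. In particular, $N$
does not act quadratically.
\end{lemma}

\begin{proof}
Let $C = C_S(X)$. No $Q$-series continues beyond~$X$, so
\begin{equation}
\label{eqn:maximal}
[\Omega_1(C),Q;p-1] \neq 1 \quad \text{whenever $X < Q \trianglelefteq S$.}
\end{equation}
Suppose that $C \nleq X$. Then the normal subgroup $CX/X$ meets $Z(G)$
nontrivially, so there is $c \in C \setminus X$ with $cX \in Z(G)$. The group
$Q = X\langle c \rangle$ is normal in~$S$, and $[C,Q] \leq C \cap X$. Both $X$
and $c$ centralize $C \cap X$, so $[C,Q,Q]=1$. As $p-1 \geq 2$, this
contradicts~\eqref{eqn:maximal}. Hence $C = Z(X)$ and $\Omega_1(C) = V$, and
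now \eqref{eqn:maximal} is the assertion of the lemma.
\end{proof}

\begin{lemma}
\label{lemma:offender}
If $J(S) \nleq X$, then $G$ contains an offender on~$V$.
\end{lemma}

\begin{proof}
Some elementary abelian subgroup $A$ of largest order in $S$ has nontrivial
image $E = AX/X$. The group $(A \cap X)V$ is elementary abelian too, and
$A \cap V \leq V^E$. Therefore
\[
\abs{E} = \frac{\abs{A}}{\abs{A \cap X}}
\geq \frac{\abs{(A \cap X)V}}{\abs{A \cap X}}
= \frac{\abs{V}}{\abs{A \cap V}} \geq \frac{\abs{V}}{\abs{V^E}} \, .
\qedhere
\]
\end{proof}

\section{Commuting offenders}
\label{sect:commuting}
\noindent
The idea is to let each offender act modulo the fixed points of the other, and
to take the stabilizer belonging to the shorter of two orbits.

\begin{proof}[Proof of Theorem~\ref{thm:commuting}]
As $E$ and $F$ commute, $E$ acts on $V/V^F$ and $F$ acts on $V/V^E$. Fix
$v \in V$. Let $m$ be the length of the $E$-orbit of $v+V^F$, and $n$ the
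length of the $F$-orbit of $v+V^E$. We must show that
\[
(f-1)(e-1)v = 0 \quad \text{for all $e \in E$, $f \in F$.}
\]
This is equivalent to $m=1$. Since the two factors commute, it is also
equivalent to $n=1$. By symmetry we may assume that $m \leq n$.

Let $K \leq E$ be the stabilizer of $v + V^F$. For $k \in K$ and $f \in F$ we
have
\[
(k-1)(f-1)v = (f-1)(k-1)v = 0 \, ,
\]
and so $fv \in v + V^K$. Thus the $F$-orbit of $v+V^E$ lies in one coset of
$V^K/V^E$, which gives
\begin{equation}
\label{eqn:count}
\abs{E:K} = m \leq n \leq \abs{V^K : V^E} \, .
\end{equation}
Hence $\abs{K}\abs{V^K} \geq \abs{E}\abs{V^E} \geq \abs{V}$.

If $K \neq 1$, then $K$ is an offender. So $K=E$ by minimality, and $m=1$.

If $K = 1$, then $n \geq m = \abs{E} \geq \abs{V/V^E}$. So the $F$-orbit of
$v+V^E$ is the whole of $V/V^E$. It therefore contains the fixed point~$0$, and
$n=1$.
\end{proof}

\begin{rk}
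For $E=F$ the theorem is the classical fact that a minimal offender acts
quadratically, and \eqref{eqn:count} is the count behind Thompson's Replacement
Theorem (see \cite[X, 3.3]{HB}). What we add is that the count still works for
two different subgroups, once they are labelled so that $m \leq n$.
\end{rk}

\section{Quotients of class at most two}
\label{sect:class2}
\noindent
We apply Theorem~\ref{thm:commuting} inside an abelian normal subgroup.

\begin{corollary}[{cf.~\cite[\S4]{GHM:II}}]
\label{coroll:normal}
Let $V$ be an $\f G$-module. If an abelian normal subgroup $B$ of $G$ contains
an offender, then some nontrivial normal subgroup of $G$ acts quadratically.
\end{corollary}

\begin{proof}
Conjugation by $G$ permutes the minimal offenders contained in~$B$, so they
generate a normal subgroup $N \neq 1$. If $E$ is one of them, then all of them
fix $[V,E]$ pointwise, by Theorem~\ref{thm:commuting}. So each such $E$ acts
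trivially on $V/V^N$. Hence $N$ does too, which means that $[V,N,N]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class2}]
Take $G$ and $V$ as in~\S\ref{sect:modules}. If $J(S) \nleq \X(S)$, then
Lemma~\ref{lemma:offender} provides an offender $E \leq G$. The subgroup
$EZ(G)$ is abelian, and it is normal because $[G,G] \leq Z(G)$. Now
Corollary~\ref{coroll:normal} contradicts Lemma~\ref{lemma:noQuadratic}.
\end{proof}

\section{Two complements}
\label{sect:complements}
\noindent
The proof of Theorem~\ref{thm:class2} is complete. It did not use Theorem~1.5
of~\cite{GHL}, nor the converse half of the reformulation given there. Both are
of independent interest, and both can be proved quickly.

\begin{theorem}[{\cite[Theorem~1.5]{GHL}}]
Let $p$ be odd, and let $V$ be a faithful module over $\f$ for a $p$-group $G$
of class at most two. If some element $b \neq 1$ of $G$ acts quadratically, then
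some non-identity element of $\Omega_1(Z(G))$ acts quadratically.
\end{theorem}

\begin{proof}
We calculate in $\operatorname{End}(V)$. An element $g$ acts quadratically if
and only if $g+g^{-1}=2$, and in that case $g^p - 1 = (g-1)^p = 0$. So we are
done if $b$ is central. Otherwise choose $a \in G$ with $a^{-1}ba = bc$ and
$1 \neq c \in Z(G)$. Then $aba^{-1} = bc^{-1}$, so both $bc$ and $bc^{-1}$ act
quadratically. Hence
\begin{align*}
2(c+c^{-1}) & = (b+b^{-1})(c+c^{-1}) \\
& = \bigl(bc + (bc)^{-1}\bigr) + \bigl(bc^{-1} + (bc^{-1})^{-1}\bigr) = 4 \, .
\end{align*}
As $p$ is odd, $c+c^{-1}=2$, and $c$ is the required element.
\end{proof}

\noindent
Following~\cite{GHL}, say that a module $V$ for a $p$-group $G$ satisfies (PS)
if $(z-1)^{p-1}V \neq 0$ for each $z \in Z(G)$ of order~$p$.

\begin{theorem}[{\cite[Theorem~1.2]{GHL}}]
Let $p$ be odd and $G \neq 1$ a $p$-group. There is a $p$-group $S$ with
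$S/\X(S) \cong G$ and $J(S) \nleq \X(S)$ if and only if $G$ has an offender on
some faithful $\f G$-module satisfying \textup{(PS)}.
\end{theorem}

\begin{proof}
Each nontrivial normal subgroup of $G$ contains a central element $z$ of
order~$p$, and $[V,\langle z \rangle;p-1] = (z-1)^{p-1}V$. So (PS) holds exactly
when $[V,N;p-1] \neq 0$ for all $1 \neq N \trianglelefteq G$. In particular it
implies faithfulness. Lemmas \ref{lemma:noQuadratic} and~\ref{lemma:offender}
now give the ``only if'' part.

For the other part, let $V$ satisfy (PS), let $E$ be an offender, and form
$S = V \rtimes G$. If a term $Q_{i-1}$ of a $Q$-series lies in~$V$, then
$V \leq \Omega_1(C_S(Q_{i-1}))$. So $[V,Q_iV/V;p-1]=0$, and (PS) forces
$Q_i \leq V$. Thus every $Q$-series stays inside~$V$. Since $[S,V,V]=1$, the
chain $1 \leq V$ is a $Q$-series, and so $\X(S)=V$.

The elementary abelian group $V^E \times E$ has order at least $\abs{V}$ and is
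not contained in~$V$. Either it has the largest possible order, or the
elementary abelian subgroups of largest order are bigger than~$V$. In both cases
$J(S) \nleq V$.
\end{proof}

\end{document}
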